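# Masur-Veech volumes of the quadrilateral loci and lattice points in the gothic locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Masur-Veech volumes of all six rank two affine invariant manifolds of Eskin, McMullen, Mukamel and Wright. For the gothic locus, whose volume was known, we determine the exact number of lattice points of every area. These numbers are the coefficients of a quasimodular form of level six.

## 1. Introduction

Orbit closures for the action of $\mathrm{GL}^+(2,\mathbb R)$ on flat surfaces are affine invariant manifolds [EMM]. Six exceptional ones were found by Eskin, McMullen, Mukamel and Wright [EMMW]. For each vector $a$ in the table below, put $m=\frac12\sum a_i$. They proved that the forms $dt/y$ on the cyclic covers $y^m=\prod(t-t_i)^{m-a_i}$ generate an irreducible orbit closure $\mathcal N_a$ of dimension four and rank two. We call these the *quadrilateral loci*. The locus $\mathcal N_{(1,1,1,9)}$ is the gothic locus $\mathcal G\subset\mathcal H(2^3)$ of [MMW], and Torres-Teigell [TT] computed its volume. Our first result covers the whole list.

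**Theorem 1.1.** *In the symplectic normalisation, the Masur-Veech volumes of the quadrilateral loci are as follows.*

| $a$ | $(1,1,1,7)$ | $(1,1,1,9)$ | $(1,1,2,8)$ | $(1,1,2,12)$ | $(1,2,2,11)$ | $(1,2,2,15)$ |
|---|---|---|---|---|---|---|
| $\mathrm{vol}(\mathcal N_a)/\pi^4$ | $\frac{14}{675}$ | $\frac{13}{864}$ | $\frac1{54}$ | $\frac1{32}$ | $\frac{33}{1280}$ | $\frac5{192}$ |

*In the lattice normalisation, the two loci defined over $\mathbb Q$ have volumes*
$$\mathrm{vol}(\mathcal G)=\frac{13\,\pi^4}{2^7\cdot3^5},\qquad \mathrm{vol}(\mathcal N_{(1,1,2,8)})=\frac{\pi^4}{2^5\cdot 3^3}.$$

As in [TT], the volume is the measure of the set of surfaces of area at most one. Four of the loci are not defined over $\mathbb Q$ and have no natural lattice. We therefore scale the Lebesgue measure by means of the intersection form (see Section 2).

The volume of $\mathcal G$ is the leading term of a counting problem, which we solve exactly. Let $\mathcal C_m$ be the set of gothic surfaces of area $m$ with absolute periods in $\mathbb Z[i]$. We always work on the normalisation of an orbit closure and count a surface with weight $1/|\mathrm{Aut}(X,\omega)|$.

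**Theorem 1.2.** *Write $\sum c(m)q^m=\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2\eta(6\tau)^2$. For every $m\ge1$,*
$$|\mathcal C_m|=\sum_{k\mid(m,6)}\Bigl(\frac{13k^2}{120}\,\sigma_3\bigl(\tfrac mk\bigr)-(b_km-b_k')\,\sigma\bigl(\tfrac mk\bigr)\Bigr)+\frac{c(m)}{60},$$
*where $(b_1,b_2,b_3,b_6)=(\frac18,\frac{13}{12},\frac38,\frac{13}4)$ and $(b'_1,b'_2,b'_3,b'_6)=(0,\frac{37}{24},0,\frac{55}8)$.*

The first values are $0,0,\frac43,0,10,4,30,30$. Up to a constant, the generating series is a quasimodular form for $\Gamma_0(6)$ with non-zero cuspidal part. We do not obtain the corresponding exact count for $\mathcal N_{(1,1,2,8)}$.

For strata, quasimodularity is due to Eskin and Okounkov [EO]. For the gothic locus, Möller and Torres-Teigell [MTT] calculated the Euler characteristics of the Teichmüller curves of non-square discriminant. In square discriminant, [TT] proves an asymptotic formula and reports an experimental exact formula for some components. Theorem 6.1 determines these Euler characteristics for all components. Chen [Che] computed the intersection number corresponding to the gothic volume. He, and later Chen, Goujard and Möller [CGM], left the other quadrilateral loci for future work.

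Our method for Theorem 1.1 is to put the dihedral description of [EMMW] in a uniform shape and reduce each volume to Chern numbers on a weighted projective plane. For Theorem 1.2 we regard the gothic modular form of [MTT] as a Siegel modular form and count its zeroes on modular curves. The idea of using boundary expansions for such counts goes back to [Bai, KM] in genus two and is used in [TT].

The article is organised as follows. Section 2 expresses volumes as intersection numbers, Section 3 parametrises the six loci, and Section 4 proves Theorem 1.1. Section 5 studies the gothic modular form, and Section 6 proves Theorem 1.2.

## 2. Masur-Veech volume and the Hodge bundle

Let $\mathcal N$ be a quadrilateral locus. Its tangent space is $V\otimes\mathbb C$ for a symplectic sub-Hodge structure $V\subset H^1(X;\mathbb R)$ of rank four. The *symplectic normalisation* gives covolume one to the $\mathbb Z[i]$-span of a symplectic basis of $V$. If $V_{\mathbb Z}=V\cap H^1(X;\mathbb Z)$ is a lattice of type $(d_1,d_2)$, the *lattice normalisation* of [TT] uses $V_{\mathbb Z}\otimes\mathbb Z[i]$ instead. This divides the volume by $(d_1d_2)^2$.

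Put $F=V_{\mathbb C}\cap H^{1,0}$, $L=\mathbb C\omega$ and $K=F/L$. After a finite cover, these bundles extend to a compactification of the orbifold $\mathbb P\mathcal N$, with $F$ and $L$ subbundles of the Hodge bundle of stable curves. We identify line bundles with their first Chern classes. The first equality below is known (compare [Sau, KN]), and we recall the constant.

**Proposition 2.1.** *In the symplectic normalisation,*
$$\mathrm{vol}(\mathcal N)=-\frac{2\pi^4}{3}\int_{\mathbb P\mathcal N}L^3=\frac{2\pi^4}{3}\int_{\mathbb P\mathcal N}c_2(F)\,K.$$

*Proof.* Write symplectic periods as $A_j=z_j+w_j$ and $B_j=i(z_j-w_j)$. The area becomes $\sum|z_j|^2-|w_j|^2$, and the measure is $16$ times the Lebesgue measure in $(z,w)$. By homogeneity it suffices to compare densities at $[1:0:0:0]$. There the cone measure has density $16\cdot\frac\pi4$, and the cube of the Chern form of $L$ has density $-6/\pi^3$. The integral of this form is the intersection number [CMS, §4], which gives the first equality.

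The canonical extension of $V_{\mathbb C}$ has trivial rational Chern classes and is an extension of $F^\vee$ by $F$. Hence $L^2+K^2=0$, and $-L^3=LK^2=c_2(F)K$. ∎

Orders of vanishing can be read from the Hodge norm. Along an arc with parameter $\varepsilon$, a section of $F$ has order $\alpha$ exactly when its norm is $|\varepsilon|^\alpha$ up to powers of $|\log|\varepsilon||$.

## 3. The quadrilateral loci

In this section we describe the six loci by one set of equations, a variant of those in [EMMW, §4]. Fix $n\in\{3,4,5\}$ and $\kappa\in\{0,1\}$, and put
$$N=n+\kappa,\qquad e=\frac{n-\kappa}{2n}.$$
Take binary forms $g,r,p,q$ of degrees $6-N,\,N-3,\,1,\,1$. Let $P$ and $Q$ be the zeroes of $p$ and $q$, and set
$$h=gr^2-p^nq^\kappa,\qquad \beta=\frac{h}{p^nq^\kappa}.$$
Let $M$ be the three-dimensional moduli space of pairs $(\beta,Q)$, and put $I=-\int_ML^3$.

**Proposition 3.1.** *For $\kappa=0$ and $n=3,4,5$, the space $M$ is birational to $\mathbb P\mathcal N_a$ with $a=(1,1,1,9)$, $(1,1,2,12)$, $(1,2,2,15)$. For $\kappa=1$ and $n=3,4,5$, the same holds with $a=(1,1,2,8)$, $(1,2,2,11)$, $(1,1,1,7)$. In the symplectic normalisation, $\mathrm{vol}(\mathcal N_a)=\frac{2\pi^4}3I$ for $a=(1,1,1,7)$, and $\mathrm{vol}(\mathcal N_a)=\frac{\pi^4}3I$ otherwise.*

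### 3.1. Dihedral covers

For general data, take a connected component of the curve
$$s^2=gh,\qquad u_+u_-=pq,\qquad u_\pm^{2n}=(gr^2+h\pm2rs)\,q^{n-\kappa}.$$
It is a dihedral cover of the $t$-line. Let $X$ be its quotient by $(u_+,u_-,s)\mapsto(u_-,u_+,-s)$, and put
$$\omega=(u_+-u_-)\,\frac{dt}s.$$
The degree of $X\to\mathbb P^1$ is $2n$, except that it is $5$ for $(n,\kappa)=(5,1)$.

The conjugates of $\omega$ define a real local system $\mathbb L$ of rank two on $\mathbb P^1$. Its monodromy is a reflection at each of the six roots of $gh$, which we call *reflection points*, and a rotation by $\pm2\pi e$ at $Q$. It is the pullback by $\beta$ of a system with reflections at $0$ and $-1$, twisted by a sign at $P$ and $Q$.

Thus $V=H^1(\mathbb P^1,\mathbb L)$ has rank $6+2-4=4$. The space $F$ consists of the forms $\ell\omega/q$ with $\ell$ linear, and
$$\Bigl\|\frac{\ell\omega}q\Bigr\|^2\asymp\int_{\mathbb P^1}\bigl(|gr^2|+|h|\bigr)^{1/n}\,\frac{|\ell|^2\,|q|^{2e-2}}{|gh|}\,|dt|^2.\tag{1}$$

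*Proof of Proposition 3.1.* Away from $Q$, the section $u_+-u_-$ vanishes only at the fixed points of the involution, and there to first order. So all zeroes of $\omega$ lie over $Q$. As $\mathbb L$ has no invariants at $Q$, the relative class of $\omega$ lies in a flat real subspace isomorphic to $V$.

The triple $(X,\omega,V)$ determines $(\beta,Q)$. Indeed, the pencil $F$ gives the map to $\mathbb P^1$, the eigencomponents of $\omega$ on the Galois closure give $u_+/u_-$, and
$$(u_+/u_-)^n+(u_-/u_+)^n=2+4\beta.$$
Our surfaces therefore fill an open subset of $V_{\mathbb C}$, and their closure is an affine invariant manifold of dimension four.

As $p\to0$, the form tends to a multiple of $g^{1/(2n)-1}r^{1/n-1}q^e\,dt$. This is the general cyclic form of type $a$, and by Riemann-Hurwitz it has the same genus as $X$. Hence the closure is $\mathcal N_a$.

A general pair $(\beta,Q)$ has no automorphisms. The generic stabiliser on $\mathbb P\mathcal N_a$ is therefore the deck group of $X\to\mathbb P^1$. It is trivial in degree five, and otherwise it is generated by the involution $J:u_\pm\mapsto-u_\pm$. Now apply Proposition 2.1. ∎

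### 3.2. Spaces of polynomials

Let $S_N$ be the space of triples $(g,r,c)$, where $g$ and $r$ are monic, $gr^2$ has no term $t^{N-1}$, and $c\in\mathbb C$, modulo scaling of $t$. Here we put $h=gr^2-c$. For $N=3,4,5,6$ this space is
$$\mathbb P(2,3,3),\qquad\mathbb P(1,2,4),\qquad\mathbb P(1,2,5),\qquad\mathbb P(2,3,6).$$
The products of the weights are $W_N=18,\,8,\,10,\,36$.

Call a point *special* if at least three reflection points coincide. There are two kinds.

**Type $T$.** Here $c\ne0$, and $g$ or $h$ has a triple root. There is no quadruple root, since $h'/r$ has degree two. The coefficients of the local factor $t^3+a_2t+a_3$ are local coordinates, to which we give weights $(2,3)$. To see that they are coordinates, note that a tangent vector killing both gives a variation of $\beta$ divisible by $\beta'$, which is an affine change of $t$.

For $N=3$ there are two such points, $g=t^3$ and $h=t^3$, each with stabiliser of order three. For $N=4$ and $N=5$ there is one, with trivial stabiliser. Up to affine changes of $t$, it is given by $h=t^3(t+1)$ and by $gr^2=(t-\frac34)(t^2+t+\frac32)^2$ respectively.

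**Type $C_d$.** Here $c=0$, and two of the three roots of $gr$ coincide in a root of $gr^2$ of multiplicity $d\in\{2,3,4\}$. The local coordinates are $c$ and either the discriminant ($d=2,4$) or the difference ($d=3$) of those two roots. The weights are $(2,2)$, $(3,1)$ and $(4,2)$ for $d=2,3,4$. For $N=3,4,5,6$, the values of $d$ that occur are $\{2\}$, $\{2,3\}$, $\{3,4\}$, $\{4\}$. Each occurs once, with trivial stabiliser.

Let $\widetilde S_N$ be the weighted blow-up at the special points. An exceptional curve $E=\{\varepsilon=0\}$ has $E^2=-1/w$, where $w$ is the product of the two weights and the order of the stabiliser. Near $E$, the colliding reflection points form a cluster of diameter $\asymp|\varepsilon|$. After rescaling the cluster, at most two of its points coincide. A collision of two reflection points makes (1) grow at most logarithmically.

## 4. Calculation of the volumes

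We now calculate $I$, treating the two values of $\kappa$ separately.

### 4.1. The case $\kappa=0$

**Proposition 4.1.** *For $\kappa=0$ and $n=3,4,5$ one has $I=\frac{13}{288},\ \frac3{32},\ \frac5{64}$.*

*Proof.* Put $P=\infty$. Then $\beta$ defines a point of $S_n$, and $\omega^2$ depends linearly on $q$. For $q=1$ and $q=t$, the differential $\omega^2$ is homogeneous of weight $-3$ and $-2$. Thus $M$ is birational to the bundle of lines in $\mathcal O(3)\oplus\mathcal O(2)$. Away from the special points, (1) shows that $L^{\otimes2}$ is the tautological bundle.

Near a special point, centre $t$ at the cluster. By (1), the squared norms for $q=1$ and $q=t$ grow like $|\varepsilon|^{-\alpha}$ and $|\varepsilon|^{-\alpha'}$, where
$$(\alpha,\alpha')=(1,0)\ \text{ for }T,\qquad(\alpha,\alpha')=\bigl(2-\tfrac dn,\ 1-\tfrac dn\bigr)\ \text{ for }C_d.$$
Let $\mathcal E$ be the modification on $\widetilde S_n$ spanned locally by $\varepsilon^\alpha$ and $\varepsilon^{\alpha'}t$. Fractional powers only amount to a twist by a $\mathbb Q$-divisor.

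Every non-zero combination of these two sections has a non-zero limit on the rescaled cluster, and its norm grows at most logarithmically. So $L^{\otimes 2}$ is the tautological bundle on all of $\mathbb P(\mathcal E)$, and
$$8I=c_1(\mathcal E)^2-c_2(\mathcal E)=\frac{19}{W_n}-\sum_{\text{special points}}\frac{\alpha^2+\alpha\alpha'+\alpha'^2}{w}.$$
For $n=3,4,5$ this equals
$$\tfrac{19}{18}-\tfrac19-\tfrac7{12}=\tfrac{13}{36},\qquad\tfrac{19}8-\tfrac16-\tfrac{13}{16}-\tfrac{31}{48}=\tfrac34,\qquad\tfrac{19}{10}-\tfrac16-\tfrac{67}{75}-\tfrac{43}{200}=\tfrac58.\quad∎$$

### 4.2. The case $\kappa=1$

**Proposition 4.2.** *For $\kappa=1$ one has $I=ne^2(1+e)/W_{n+1}$. For $n=3,4,5$ this is $\frac1{18},\ \frac{99}{1280},\ \frac7{225}$.*

Besides $0,-1,\infty$, a general $\beta$ has three simple critical values, which we call *free*. Compactify $M$ by the normalised space $\overline M$ of admissible covers. After a finite cover, $F$ extends to $\overline M$. Divisors created by further blow-ups therefore pair trivially with $c_2(F)$.

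**Lemma 4.3.** *Let $D\subset\overline M$ be a boundary divisor with $\int_Dc_2(F)\ne0$. At a general point of $D$, one of the following holds.*

1. *$P=Q$.*
2. *One has $P\neq Q$ and $g(Q)\ne0$. The reflection points stay distinct, except that two may meet at $P$ where $g$ or $r$ has a root.*
3. *Three roots of $h$ collide.*
4. *A root of $g$, a root of $h$ and $Q$ lie on a component of degree one.*
5. *A root of $r$, two roots of $h$ and $Q$ lie on a component of degree two, whose other pole is a node leading to $P$.*

*Proof.* If a vanishing cycle pairs non-trivially with $V$, the residue gives a trivial quotient of $F|_D$, and $c_2$ vanishes. So $V$ is the sum of the cohomologies of $\mathbb L$ on the components of the source. Moreover, $F|_D$ has no constant summand and is not pulled back from a curve.

The target consists of a *main* component and a *bubble*. The bubble carries $j$ free values and at most one of $0,-1,\infty$.

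*The bubble carries none of $0,-1,\infty$.* Over it, $\mathbb L$ has only sign monodromy, at no more than two points of each component, so it has no cohomology. The main component must have two moduli, so $j=2$. If the two transpositions differ, we are in case 2. If they agree, the source splits into a part containing $P$ and a part of degree one containing $Q$. This is case 4.

*The bubble carries $0$ or $-1$.* Consider a component over it with $k$ points over that value and $\nu$ nodes. It carries $k+\nu-2$ free critical points. Each node leads to a pole, so $\nu\le2$. On this component $\mathbb L$ is a sum of two sign systems, one of which is branched only at nodes. It has cohomology only if the other has four branch points, and then the rank is two.

- If $j=3$, the main component is rigid and at most one component over the bubble has cohomology. So $F$ has a constant summand.
- If $j=1$, either two equal reflections collide, which produces a residue, or we are in case 2.
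- If $j=2$, the main component has one modulus, so some component over the bubble has cohomology and $k+\nu=4$. If $\nu=2$, the node leading to $Q$ is unramified and separates $P$ from $Q$. Its monodromy is minus the reflection, so neither sign system has four branch points. Hence $\nu=1$ and three reflection points collide. As $\deg g\le2$, this is case 3.

*The bubble carries $\infty$.* Over it the monodromy consists of rotations. A summand of rank two comes from three branch points and is constant. A summand of rank four depends on one cross-ratio. So there is no cohomology over the bubble, and $j=1$.

Either the two poles merge, which is case 1, or the pole $P$ splits. In the latter case there are two components over the main one: a polynomial, and a component $B$ containing $Q$. The polynomial contains two or four reflection points. If it contains two, it has degree one or two and we are in case 2. If it contains four, then $B$ has two reflection points and degree at least two. Its degree is then exactly two, which is case 5. ∎

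*Proof of Proposition 4.2.* Let $\xi$ be the class of $\ell\omega/q$ in $K$, where $\det(\ell,q)=1$. Put
$$\widehat\xi=\mathrm{Res}(p,q)^{ne}\,\mathrm{Res}(g,q)^{1/2}\,\xi.$$
This expression is $\mathrm{SL}_2$-invariant. Scale $h,g,q$ by $\lambda,\lambda_g,\lambda_q$, and scale $p,r$ accordingly. The three factors are multiplied by
$$\lambda^e\lambda_q^{(n-1)e},\qquad\lambda_g^{1/2}\lambda_q^{(5-n)/2},\qquad\lambda^{-e}\lambda_g^{-1/2}\lambda_q^{e-2}.$$
The product is $1$, because $ne=(n-1)/2$. So a power of $\widehat\xi$ is a nowhere vanishing section of a power of $K$ on the open Hurwitz space. We find its orders in the cases of Lemma 4.3 using (1).

In case 1, $\mathrm{Res}(p,q)$ is a local equation and the order is $ne$. In case 2 all three factors have order zero. The same holds in case 3: taking $\ell$ to vanish at the cluster gives a form whose limit is non-zero and independent of the rescaled limit of $\omega$.

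In cases 4 and 5, the form $\omega$ has a non-zero limit away from the cluster containing $Q$, whereas $\ell\omega/q$ concentrates on that cluster.

- In case 4, let $|\varepsilon|$ be the diameter of the cluster. Then $\mathrm{Res}(g,q)\asymp\varepsilon$ and $\|\xi\|^2\asymp|\varepsilon|^{1/n+2e-2}=|\varepsilon|^{-1}$.
- In case 5, let $t=0$ be the root of $r$ and put $\varepsilon=p(0)$, so that $\mathrm{Res}(p,q)\asymp\varepsilon$. On the cluster, $\beta+1\asymp t^2/(\varepsilon^n(t-Q))$, so its diameter is $\asymp|\varepsilon|^n$. Hence $\|\xi\|^2\asymp|\varepsilon|^{n(1/n-1)}=|\varepsilon|^{-2ne}$.

In both cases $\widehat\xi$ has order zero. Proposition 2.1 now gives
$$I=ne\int_{\{P=Q\}}c_2(F).$$

The divisor $\{P=Q\}$ is birational to $S_N$. The forms with $\ell=1$ and $\ell=t$ have weights $-(1+e)$ and $-e$. So $F=\mathcal O(1+e)\oplus\mathcal O(e)$ away from the special points.

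Near a special point, centre $t$ at the cluster. The second form then has a non-zero limit away from the cluster, and a rescaling of the first has a non-zero limit supported on the cluster. Thus only one local summand is twisted along the exceptional curve, and $c_2$ does not change. The integral is $e(1+e)/W_N$. ∎

*Proof of Theorem 1.1.* The table follows from Propositions 3.1, 4.1 and 4.2. For $\mathcal G$, the lattice $V_{\mathbb Z}$ has type $(1,6)$ by [MTT]. For $a=(1,1,2,8)$, the curve $X$ has genus four and $J$ has two fixed points, one over each root of $g$. So $V_{\mathbb Z}$ is the full anti-invariant lattice, which has type $(2,2)$. Dividing by $36$ and by $16$ gives the lattice volumes. ∎

**Remark.** Formally substituting $(n,\kappa)=(2,1)$ and type $(1,2)$ gives $5\pi^4/(2^8\cdot3^3)$. This is the volume of the Prym locus in genus three calculated in [TT].

## 5. The gothic modular form

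For a gothic surface, let $A$ be the quotient of $\mathrm{Jac}\,X$ with $H^1(A;\mathbb Z)=V_{\mathbb Z}$. It carries a polarisation of type $(1,6)$. Let $\mathcal P$ be the moduli space of such polarised abelian surfaces together with a line $[\omega]$ of holomorphic forms. Since periods are coordinates, the natural map $\Phi:\mathbb P\mathcal G\to\mathcal P$ is an immersion. Let $\widehat{\mathcal G}$ be the normalisation of $\mathcal P$ in $\mathbb P\mathcal G$. It is finite over $\mathcal P$ and contains $\mathbb P\mathcal G$ as an open subset.

Fixing the real plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$ defines a foliation of $\mathcal P$ whose leaves are quotients of $\mathbb H^2$. Let $R\subset\mathcal P$ be the locus where $A$ is a product of elliptic curves polarised in degrees $2$ and $3$.

**Proposition 5.1.** *The modular form $f$ defined below has divisor $\mathcal D+2R$, and the pushforward of $\widehat{\mathcal G}$ is $c_0\mathcal D$ for some $c_0>0$. If the leaf through $x\in\mathcal D$ is not contained in $\mathcal D$, then every preimage of $x$ in $\widehat{\mathcal G}$ lies in $\mathbb P\mathcal G$.*

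### 5.1. Theta functions

Put $\Lambda=H_1(A;\mathbb Z)$. The polarisation has a unique symmetric representative whose quadratic form on $\Lambda/2\Lambda$ is trivial on the radical and has Arf invariant one. The $2$-part and the $3$-part of the Heisenberg group decompose its space of sections as a tensor product. The odd sections form a product $U\otimes U'$ of two planes.

For $v\in T_0A$, the functional $\theta\mapsto D_v\theta(0)$ is thus a $2\times2$ matrix. Let $f(v)$ be its determinant. Changes of symplectic basis respect the tensor decomposition. By the theta transformation formula, $f$ is a Siegel modular form of weight $\mathrm{Sym}^2\otimes\det$ with a character of finite order. On $\mathcal P$ we evaluate it on $v\in\ker\omega$.

For $kk'=6$, write
$$A=\mathbb C^2/\bigl(\mathrm{diag}(k,k')\mathbb Z^2+Z\mathbb Z^2\bigr),\qquad Z=\begin{pmatrix}\tau_1&z\\z&\tau\end{pmatrix}.$$
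Put $\mathbf e(x)=e^{2\pi ix}$. The theta functions are sums of $\pm\mathbf e(\frac12x^TZx+x^Tu)$, with signs alternating in the coordinate whose period $k$ or $k'$ is odd.

- For $k=1$, let $\theta_j$ be the sum over $x\in(\frac12,\frac j6)+\mathbb Z^2$. Then $f=D_v\theta_0\,D_v\theta_1-D_v\theta_3\,D_v\theta_2$.
- For $k=2$, let $\theta_{ij}$ be the sum over $x\in(\frac i2,\frac12-\frac j3)+\mathbb Z^2$. Then $f=D_v\theta_{00}\,D_v\theta_{11}-D_v\theta_{10}\,D_v\theta_{01}$.

The cases $k=6$ and $k=3$ follow by exchanging the coordinates.

We use the following result of [MTT, Theorem 8.1]; the formula for $k=1$ appears in [TT, §4.2]. *On a leaf that is a Hilbert modular surface of non-square discriminant, the zero set of $f$ is the union of the image of the gothic Teichmüller curve and the intersection with $R$.*

**Lemma 5.2.** *As $\tau_1\to i\infty$,*
$$f(\partial_1)=\mathbf e(\nu_k\tau_1/k)\,(\varphi_k+o(1)),\qquad(\nu_1,\nu_2,\nu_3,\nu_6)=\bigl(\tfrac14,\tfrac54,\tfrac5{12},\tfrac{13}{12}\bigr).$$
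*Put $\zeta=z/k\in\mathbb C/(k'\mathbb Z+\tau\mathbb Z)$. Then $\varphi_k$ can vanish only if $2\zeta=0$, or if $k$ is even and $3\zeta=0$.*

*Proof.* In each factor we keep the smallest non-zero value of $|x_1|$. Let $\vartheta$ be the odd Jacobi theta function. We ignore non-zero constants.

For $k=6$, the dominant product has $|x_1|=\frac12,\frac13$, and $\varphi_6=\vartheta(3\zeta)\vartheta(2\zeta)$.

For $k=3$, the values are $\frac12,\frac16$. Then $\varphi_3$ is the determinant of a basis of even theta functions of degree two, evaluated at $3\zeta/2$ and $\zeta/2$. It vanishes only if $3\zeta/2=\pm\zeta/2$.

For $k=2$, the values are $1,\frac12$. Then $\varphi_2$ is the determinant of a basis of odd theta functions of degree three, evaluated at $2\zeta$ and $\zeta$. This pencil has a base point at $0$ and is otherwise given by $\wp$. So $\varphi_2$ vanishes only if $2\zeta=0$ or $2\zeta=\pm\zeta$.

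For $k=1$, both values are $\frac12$. Use the sum and the difference of the two remaining indices as new indices. The two products then combine to
$$\varphi_1=\sum_{y,y'\in\frac16+\mathbb Z}(-1)^{y-y'}\,\mathbf e\bigl((y^2+y'^2)\tfrac\tau4\bigr)\cos(\pi y\zeta)=\eta(\tfrac\tau6)^2\,\frac{\vartheta(\zeta/3,\tau/6)}{\vartheta(\zeta/6,\tau/6)},$$
by the pentagonal number theorem and the quintuple product identity.

In each case, $\nu_k$ is $k/2$ times the sum of the squares of the two values. ∎

### 5.2. The divisor of $f$

**Lemma 5.3.** *The coarse space of $\mathbb P\mathcal G$ is affine.*

*Proof.* Take $(n,\kappa)=(3,0)$ and $r=1$, and put $x=(u_++u_-)^2/q$. Then $X/J$ is the plane cubic $x(x-3p)^2=4g$, and $X$ is obtained by adjoining $\sqrt{xq}$. The cubic is smooth and unramified over $Q$ exactly when
$$\mathrm{disc}(g)\,\mathrm{disc}(h)\,\mathrm{Res}(gh,q)\ne0.$$
This condition, in which $p=0$ is allowed, defines an affine variety. Its quotient by $\mathrm{GL}_2\times\mathbb C^*$ is affine and maps birationally to $\mathbb P\mathcal G$.

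This map is proper. Indeed, a gothic surface has a map of degree three to an elliptic curve $B$, compatible with $J$ and sending all zeroes to one point [MMW]. This map persists under limits in the stratum. The triple cover $X/J\to B/\pm1$ therefore converges, and it stays unramified over $Q$. Hence the coefficients of its reduced equation $x^3-3p^2x+2p^3-4g$ converge up to scaling, and so does $(g,p,q)$ along a subsequence. A proper birational map from an affine variety to a normal one is an isomorphism. ∎

*Proof of Proposition 5.1.* Take $k=2$, so that $R$ is given by $z=0$, and put $z'=2\pi iz$. Up to a constant, the matrix $(D_v\theta_{ij})$ is
$$(v_2A_0+z'v_1A_2)\otimes B_1+\tfrac12z'^2v_2\,A_2\otimes B_3+O(z^3).$$
Here $A_l$ and $B_l$ are the vectors of $l$-th moments of the theta series in the two coordinates. The determinant is
$$\tfrac12z'^2v_2^2\det(A_0,A_2)\det(B_1,B_3)+O(z^3).$$
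By the heat equation, the last two determinants are Wronskians of independent functions. So $f$ has order exactly two along $R$. The divisor $\mathcal D=\mathrm{div}(f)-2R$ is non-zero, since $f$ is quadratic in $v$.

The leaves come from orbits of the maximal connected subgroup $\mathrm{SL}_2(\mathbb R)^2\subset\mathrm{Sp}_4(\mathbb R)$. By Ratner's theorem [Rat], all but countably many are dense. So only countably many lie in $\mathcal D$. Near a very general point of any component of $\mathcal D$, Hurwitz's theorem shows that $f$ has zeroes on all nearby leaves. Hilbert modular leaves of non-square discriminant are dense among these. By [MTT], every component therefore lies in the closure of $\Phi(\mathbb P\mathcal G)$. This closure is irreducible, which proves the first claim.

Now approach a point of $\widehat{\mathcal G}\setminus\mathbb P\mathcal G$ along an arc. Since $A$ converges, $V$ has finite monodromy and the stable limit $\omega_0$ has no poles. Some saddle connection shrinks, and it lies in the union $X'$ of the components where $\omega_0\equiv0$.

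Restriction from $V$ to the cohomology of $X'$ relative to the zeroes is a morphism of mixed Hodge structures. It kills $\omega_0$, and it is non-zero because a saddle connection has non-zero period. Its kernel is thus a rational sub-Hodge structure of rank two containing $\omega_0$. So the point maps to one of the countably many rational leaves.

By Lemma 5.3, $\widehat{\mathcal G}\setminus\mathbb P\mathcal G$ has pure codimension one. Each of its components is therefore a surface that maps onto a whole rational leaf. That leaf lies in $\mathcal D$, which proves the second claim. ∎

## 6. Lattice points in the gothic locus

In this section we count the gothic surfaces whose period lattice is exactly $\mathbb Z[i]$. Such a surface gives a surjection $\omega:\Lambda\to\mathbb Z[i]$. Its area $m$ is the degree of the polarisation on $\Lambda'=\ker\omega$. Let $d$ be the denominator of the orthogonal projection of $\Lambda$ onto $\Lambda'\otimes\mathbb Q$, so that the Teichmüller curve has discriminant $d^2$.

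Let $\mathcal S(d,m)$ be the number of these surfaces. Let $Y(d,m)$ be the moduli space of all pairs $(A,\omega)$ with these invariants, and let $\rho(d,m)$ be the number of its points on $R$. Put $J_2(d)=d^2\prod_{p\mid d}(1-p^{-2})$.

**Theorem 6.1.** *If $d\ge4$ or $(d,m)=(3,3)$, then*
$$\mathcal S(d,m)=\frac{J_2(d)}2\sum_{\substack{k\mid6\\ \mathrm{lcm}(d,k)=m}}\Bigl(\frac m{4k}-\nu_k\Bigr)-2\rho(d,m).\tag{2}$$
*In all other cases $\mathcal S(d,m)=0$.*

By [TT, §4.3], this number is $-6\chi(G^r_{d^2})$ for $m=\mathrm{lcm}(d,r)$.

### 6.1. Cusps of the modular curves

The space $Y(d,m)$ is a union of modular curves, parametrised by the elliptic curve $E'=\ker(A\to\mathbb C/\mathbb Z[i])$. On it, $f$ is a modular form of weight three: the two derivatives along $E'$ contribute two, and the determinant contributes one.

**Lemma 6.2.** *The curve $Y(d,m)$ is empty unless $m=\mathrm{lcm}(d,k)$ for some $k\mid6$. For $d\ge3$, each such $k$ contributes $J_2(d)/2$ cusps of width $m/k$. At each of them, $e^{2\pi i\tau_1/k}$ is a local parameter, $v=\partial_1$, and $\zeta$ is a constant point of order $d$.*

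*Proof.* A cusp is given by a primitive vector $\pm\delta\in\Lambda'$. Let $\langle\delta,\Lambda\rangle=k\mathbb Z$. Since $6$ is square-free, there is an orthogonal splitting $\Lambda=\langle\delta,\epsilon\rangle\oplus\Lambda_0$ into planes of degrees $k$ and $k'$.

Put $w=m/k$. Then $\Lambda'=\langle\delta,\,w\epsilon+\mu\rangle$, where $\mu\in\Lambda_0$ is primitive modulo $w$. Changing the splitting changes $\mu$ by an arbitrary element of $m\Lambda_0$.

The projection onto $\Lambda'\otimes\mathbb Q$ sends $\epsilon$ to $(w\epsilon+\mu)/w$, and it sends $\lambda\in\Lambda_0$ to $\langle\lambda,\mu\rangle\delta/m$. Its denominator is $d=m/\gcd(k,\mu)$. This is the order of $\mu$ modulo $m$, and it follows that $m=\mathrm{lcm}(d,k)$.

The map $\omega$ identifies $\Lambda_0$ with a sublattice of $\mathbb Z[i]$ with cyclic quotient of order $w$. This sublattice determines the subgroup generated by $\mu$ modulo $w$. There are as many such sublattices as cyclic subgroups of order $w$ in $(\mathbb Z/w)^2$. So there are $J_2(d)$ classes of triples $(\Lambda,\delta,\omega)$ with given $k$ and $d$.

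Replacing $\delta$ by $-\delta$ negates $\mu$, so it acts freely on these classes when $d\ge3$. The stabiliser of the cusp is then generated by the transvection $y\mapsto y+\langle\delta,y\rangle\delta/k$. It has width $w$ on $\Lambda'$ and acts by $\tau_1\mapsto\tau_1+k$. Finally, $E'$ is the direction of $\delta$, which gives $v=\partial_1$ and $\zeta=-\mu/m$. ∎

### 6.2. Small degrees

**Lemma 6.3.** *One has $\mathcal S(d,m)=0$ if $d\le3$ and $(d,m)\ne(3,3)$.*

*Proof.* Here $m\mid6$. A double zero forces $m\ge3$, which leaves $(d,m)=(1,6)$, $(3,6)$, $(1,3)$, $(2,6)$.

Suppose that $d$ is odd and $m$ is even. The plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$ splits off $V_{\mathbb Z}$ over $\mathbb Z_2$, so it pairs evenly with $V_{\mathbb Z}$. Since $X\to B$ has odd degree, $V_{\mathbb Z}$ in turn splits off the anti-invariant lattice of $J$ over $\mathbb Z_2$.

For a path $\gamma$ between two fixed points of $J$, we get $2\int_\gamma\omega=\int_{\gamma-J\gamma}\omega\in2\mathbb Z[i]$. So the three zeroes and the three other fixed points lie in one fibre of the torus cover. This forces $m\ge12$.

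In the cases $(1,3)$ and $(2,6)$, the elliptic curve complementary to $E'$ has degree $\mathrm{lcm}(d,k')=2$ by [TT, Theorem 3.1]. Hence $X$ is a double cover of an elliptic curve whose cohomology lies in $V$ and is orthogonal to $\omega$. Let $\iota$ be the covering involution. Then $\iota^*\omega=-\omega$.

Since $J$ acts by $-1$ on $V$, it commutes with $\iota$ and differs from it. So $\iota J$ is an involution preserving $\omega$, and it fixes one of the three zeroes. But an automorphism that preserves $\omega$ and fixes a double zero has order dividing three, a contradiction. ∎

### 6.3. The counting formula

*Proof of Theorems 6.1 and 1.2.* Let $d\ge4$ or $(d,m)=(3,3)$. By Lemmas 5.2 and 6.2, $f$ does not vanish identically on any component of $Y(d,m)$, and it has order $\nu_k$ at the cusps of type $k$.

A form of weight three has total order one quarter of the sum of the cusp widths. So the number of interior zeroes is the first term on the right of (2).

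The curve $Y(d,m)$ is locally a fibre of the period map $\mathcal P\to\mathbb P(V_{\mathbb C})$. This map is étale on $\mathbb P\mathcal G$. It is also étale on $R$ wherever $\omega$ is non-zero on both factors. Both intersections are therefore transverse. By Proposition 5.1, $\mathcal S(d,m)$ is $c_0$ times the right side of (2). The remaining cases are covered by Lemma 6.3.

We now sum over $d$. Write $\mathcal S(m)$ and $\rho(m)$ for the sums of $\mathcal S(d,m)$ and $\rho(d,m)$ over the values of $d$ to which (2) applies. For $k\mid m$ one has
$$\sum_{\mathrm{lcm}(d,k)=m}J_2(d)=k^2J_2(m/k).$$
Hence, for $m\nmid6$,
$$\frac{\mathcal S(m)}{c_0}=\sum_{k\mid(m,6)}\frac{k^2}2J_2\bigl(\tfrac mk\bigr)\Bigl(\frac m{4k}-\nu_k\Bigr)-2\rho(m).\tag{3}$$

A point of $R$ with periods in $\mathbb Z[i]$ and $\omega$ non-zero on both factors is a pair of isogenies onto $\mathbb C/\mathbb Z[i]$. If their degrees are $a$ and $b$, the area is $2a+3b$. Therefore, with $*$ denoting Dirichlet convolution,
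$$(\sigma*\rho)(m)=\Sigma(m):=\sum_{\substack{2a+3b=m\\a,b\ge1}}\sigma(a)\sigma(b).$$
In particular $\rho(m)=0$ for $m\mid 6$.

For $m=1,2,3,6$, the right side of (3) is $0,-\frac{13}8,\frac54,-\frac{55}8$. By (2) and Lemma 6.3, the left side is $0,0,\frac43,0$. The differences are
$$(\gamma_1,\gamma_2,\gamma_3,\gamma_6)=\bigl(0,\tfrac{13}8,\tfrac1{12},\tfrac{55}8\bigr).$$

Sorting surfaces by their period lattice gives $|\mathcal C_m|=(\sigma*\mathcal S)(m)$. Since $\sigma*(mJ_2)=\sigma_3$ and $\sigma*J_2=m\sigma$, we obtain
$$\frac{|\mathcal C_m|}{c_0}=\sum_{k\mid(m,6)}\Bigl(\frac{k^2}8\sigma_3\bigl(\tfrac mk\bigr)-\Bigl(\frac{k\nu_k}2m-\gamma_k\Bigr)\sigma\bigl(\tfrac mk\bigr)\Bigr)-2\Sigma(m).$$
Alaca and Williams [AW] proved that
$$\Sigma(m)=\frac1{120}\sum_{k\mid(m,6)}k^2\sigma_3\bigl(\tfrac mk\bigr)+\Bigl(\frac1{24}-\frac m{12}\Bigr)\sigma\bigl(\tfrac m2\bigr)+\Bigl(\frac1{24}-\frac m8\Bigr)\sigma\bigl(\tfrac m3\bigr)-\frac{c(m)}{120},$$
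where $\sigma$ vanishes at non-integers. Substituting gives the formula of Theorem 1.2, up to the factor $c_0$.

Finally, $D^{-4}\sum_{m\le D}|\mathcal C_m|$ tends to the lattice volume of $\mathcal G$ [TT, Proposition 2.1]. By our formula the limit is
$$c_0\cdot\frac{13}{120}\cdot\frac{\pi^4}{360}\sum_{k\mid6}k^{-2}=c_0\,\frac{13\,\pi^4}{2^7\cdot3^5}.$$
Theorem 1.1 gives $c_0=1$. ∎

**Remark.** For $r=1$, formula (2) can be written as
$$\chi(G^1_{d^2})=\Bigl(\frac{\epsilon}{d}-\frac32\Bigr)\chi(X_{d^2}(\mathfrak b_1))-2\chi(R^1_{d^2}),$$
with $\epsilon=\frac32,6,3,9$ for $(d,6)=1,2,3,6$. The last three constants are those found experimentally in [TT]. The first appears there as $2$, with one expression for $\chi(R^r_{d^2})$ used for all $r$. For square discriminants this Euler characteristic depends on $r$: for example, $\rho(5,5)=1$ and $\rho(5,10)=0$. Both versions give $10$ surfaces for $d=5$ and $30$ for $d=7$.
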